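\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\LS}{\widehat{\mathcal{SG}}}
\newcommand{\GH}{\mathit{GH}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\deltacut}{\delta_{\square}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ed}{ed}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcounter{claimno}
\newcommand\Claim[1]{\refstepcounter{claimno}%
  \smallskip\noindent\emph{Claim \textup{\arabic{claimno}:} #1}}

\title{String Graph Limits and the Phases of a Random String Graph}
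\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\in(0,1)$, we find all limits of string graphs that have minimum relative entropy with respect to $G(n,p)$. The case $p=1/2$ is a theorem of Janson and Uzzell. We use this to show that $G(n,p)$, conditioned to be a string graph, passes through infinitely many phases as $p$ varies, and we describe all of them. We also determine the asymptotic maximum edit distance of a graph from the class of string graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The typical members of a graph class may look quite different at different edge densities. One way to study this is to condition the random graph $G(n,p)$ to lie in the class, and to ask for its limit as $n\to\infty$. The choice $p=1/2$ gives the uniform distribution on the class. In this paper, we consider string graphs and the whole range $0<p<1$.

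A \emph{string graph} is the intersection graph of a finite family of curves in the plane. We write $\SG$ for the class of these graphs. Pach and T\'oth~\cite{PT} showed that there are $2^{(3/4+o(1))\binom n2}$ string graphs of order~$n$. Hatami, Janson, and Szegedy~\cite{HJS} found a one-parameter family of string graph limits of maximum entropy, and Janson and Uzzell~\cite{JU} proved that there are no others. Pach, Reed, and Yuditsky~\cite{PRY} then settled a conjecture from~\cite{JU} by showing that almost every string graph can be partitioned into five cliques, two of which have no edges between them.

All of these results concern $p=1/2$. For general $p$, Bollob\'as and Thomason~\cite{BT} expressed the probability that $G(n,p)$ has a hereditary property in terms of an optimization problem over infinitely many weighted colored graphs; see also \cite{MT,Tho}. This problem has to be solved separately for each class. For a recent example, graphs with no induced $K_{1,k}$, see van der Poel~\cite{vdP}. We know of no earlier solution for string graphs.

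The answer is as follows. The five cliques above are arranged according to the planar graph $K_5-e$. As $p$ decreases from $1/2$, this graph is replaced first by the triakis tetrahedron, with $8$ vertices, and then by the Goldner--Harary graph, with $11$ vertices. Next, the structure jumps to a graph with $21$ vertices. From then on the number of cliques grows one at a time, and it tends to infinity as $p$ approaches the root of $p=(1-p)^3$. For all smaller $p$, the limit consists of two cliques and an independent set.

\subsection{Preliminaries}\label{se:prelims}

We refer to Lov\'asz~\cite{Lov} for graph limits and the cut metric~$\deltacut$. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and its \emph{edge density} is $\iint W$. We identify graphons that represent the same graph limit, and we let $\LS$ be the set of limits of sequences of string graphs with orders tending to infinity. Logarithms are to base~$2$. For $0<p<1$, the \emph{relative entropy} of $W$ is
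\[
I_p(W)=\iint \Bigl(W\log\frac Wp+(1-W)\log\frac{1-W}{1-p}\Bigr).
\]
The \emph{entropy} of $W$ is $\Ent(W)=1-I_{1/2}(W)$. Let $R(p)$ be the minimum of $I_p$ on $\LS$, and let $\LS^*_p$ be the set of graphons that attain it. Thus $\LS^*_{1/2}$ is the set of maximum-entropy string graph limits.

It is convenient to replace $p$ by the parameter $\la\in(-1,\infty)$ defined by
\[
p=(1-p)^{1+\la}.
\]
Note that $\la$ decreases as $p$ increases, and that $\la=0$ when $p=1/2$. We also put $\la_k=2\cos(2\pi/k)$, so that $\la_4=0$, $\la_5=(\sqrt5-1)/2$, $\la_6=1$, and $\la_{12}=\sqrt3$.

\begin{definition}
A \emph{weighting} of a finite graph $H$ is a probability vector $x$ on $V(H)$; zero entries are allowed.
\begin{enumerate}
\item For any real vector $z$ on $V(H)$, let
\[
Q(z)=Q_H(z)=2\sum_{uv\in E(H)}z_uz_v-\la\sum_{v\in V(H)}z_v^2=z^{\mathsf T}Mz,
\]
where $M=A-\la I$ and $A$ is the adjacency matrix of $H$.
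\item Given a weighting $x$, divide $[0,1]$ into intervals $J_v$ of lengths $x_v$. Let $W^p_{H,x}$ be the graphon that is $1$ on each $J_v\times J_v$, is $p$ on $J_u\times J_v$ for $uv\in E(H)$, and is $0$ elsewhere.
\item Divide $[0,1]$ into intervals $J_1,J_2,J_3$, the first two of length $1/(3+\la)$. Let $W^p_\infty$ be the graphon that is $1$ on $J_1^2\cup J_2^2$, is $0$ on $J_3^2$, and is $p$ elsewhere.
\end{enumerate}
\end{definition}

In this notation, the result of Janson and Uzzell reads as follows.

\begin{theorem}[\cite{JU}]\label{th:JU}
The maximum entropy of an element of $\LS$ is $3/4$. It is attained precisely by the graphons $W^{1/2}_{K_5-e,\,x}$ in which $x$ gives weight $1/4$ to each of the three vertices of degree four. \qed
\end{theorem}

\subsection{Main Results}\label{se:results}

We need a few special planar graphs. To \emph{stack} a triangular face is to insert a new vertex in it and join this vertex to the three corners. The \emph{triakis tetrahedron} $T$ is obtained by stacking all faces of $K_4$, and the \emph{Goldner--Harary graph} $\GH$ by stacking all faces of $K_5-e$. We write $K_2\vee P_m$ for the join of an edge and a path with $m$ vertices.

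For $0<\la<2$, write $\la=2\cos\theta$ with $0<\theta<\pi/2$, and let $m=m(\la)$ be the integer such that $\la_{m+1}\le\la<\la_{m+2}$. Define $\varphi(\la)$ and $F_P(\la)$ by
\begin{equation}\label{eq:FP}
\varphi=\frac{2-\la}{m+1-\tan\frac{(m+1)\theta}2\cot\frac\theta2},
\qquad
\frac1{1-F_P}=\frac2{1+\la}+\frac1{1-\varphi}.
\end{equation}
Furthermore, let
\[
F_{K_5-e}=\frac{6+2\la-\la^2}{8+5\la},\quad
F_T=\frac{9+3\la-\la^2}{12+8\la},\quad
F_{\GH}=\frac{18+17\la+2\la^2-\la^3}{23+32\la+11\la^2}.
\]
We will see that $F_{\GH}=F_P$ at exactly one point $\la_*$ of $[\sqrt3,2)$, and that $\la_{20}<\la_*<\la_{21}$. Thus $m(\la_*)=19$. Numerically, $\la_*\approx1.9097$. We let $p_*$ be the corresponding value of~$p$.

\begin{theorem}\label{th:main}
Let $0<p<1$. Then
\[
R(p)=\bigl(1-F(\la)\bigr)\log\frac1{1-p},
\]
where $F$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
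\begin{tabular}{cccc}
\hline
range of $\la$ & $p$, approximately & $H$ & $F(\la)$\\
\hline
$-1<\la<0$ & $0.5$ to $1$ & $K_4$ & $(3-\la)/4$\\
$0\le\la<\la_5$ & $0.4173$ to $0.5$ & $K_5-e$ & $F_{K_5-e}$\\
$\la_5\le\la<\sqrt3$ & $0.3320$ to $0.4173$ & $T$ & $F_T$\\
$\sqrt3\le\la\le\la_*$ & $0.3223$ to $0.3320$ & $\GH$ & $F_{\GH}$\\
$\la_*\le\la<2$ & $0.3177$ to $0.3223$ & $K_2\vee P_{m(\la)}$ & $F_P$\\
$\la\ge2$ & $0$ to $0.3177$ & & $2/(3+\la)$\\
\hline
\end{tabular}
\end{center}
If $\la\ge2$, then $\LS^*_p=\{W^p_\infty\}$. If $\la<2$, then $\LS^*_p$ consists of the graphons $W^p_{H,x}$, where $H$ is as in the table and $x$ is a weighting that maximizes $Q_H$. (At $\la=\la_*$, both rows contribute.) For each such $H$ the maximizing weighting is unique, unless $\la=\la_k$ with $k\in\{4,5,12\}$ or $k\ge21$.
\end{theorem}

The weightings are given explicitly in Section~\ref{se:candidates}. We call $p$ \emph{critical} if $\la$ is $\la_*$ or one of the values $\la_k$ just listed. For every other $p$, the set $\LS^*_p$ has a single element. The range $p\ge1/2$ follows quickly from Theorem~\ref{th:JU}, and the substance of Theorem~\ref{th:main} is the range $p<1/2$.

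We give three applications. The first identifies the limit of a random string graph for every non-critical~$p$.

\begin{theorem}\label{th:random}
For every fixed $p\in(0,1)$,
\[
\Pr\bigl(G(n,p)\in\SG\bigr)=(1-p)^{(1-F(\la)+o(1))\binom n2}.
\]
If $G_n$ is $G(n,p)$ conditioned to be a string graph, then $\deltacut(G_n,\LS^*_p)\to0$ in probability.
\end{theorem}

Next, let $E(\rho)$ be the maximum entropy of a string graph limit of edge density~$\rho$. Let $\rho_-\approx0.306$ and $\rho_+\approx0.347$ be the edge densities of the two elements of $\LS^*_{p_*}$, which come from $K_2\vee P_{19}$ and $\GH$, respectively.

\begin{theorem}\label{th:density}
Let $\rho\in(0,\rho_-]\cup[\rho_+,1)$. There is a $p$ such that the maximum-entropy string graph limits of edge density $\rho$ are exactly the elements of $\LS^*_p$ of edge density~$\rho$. Moreover,
\[
E(\rho)=\min_{0<p<1}\Bigl(\rho\log\frac1p+(1-\rho)\log\frac1{1-p}-R(p)\Bigr).
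\]
If $e_n/\binom n2\to\rho$, then there are $2^{(E(\rho)+o(1))\binom n2}$ string graphs with $n$ vertices and $e_n$ edges.
\end{theorem}

\begin{theorem}\label{th:edit}
Every graph of order $n$ can be made into a string graph by adding and deleting at most
\[
\Bigl(\frac{11-6\sqrt3}4+o(1)\Bigr)\binom n2
\]
edges in total. The constant is best possible.
\end{theorem}

Remark~\ref{re:open} lists what these results leave open.

\subsection{Results from Graph Limit Theory}\label{se:tools}

We use three known facts.

First, $W\in\LS$ if and only if every graph outside $\SG$ has induced density zero in $W$; see Janson~\cite{Jan}. Hence, membership in $\LS$ depends only on the sets $\{W=0\}$ and $\{W=1\}$. It is also preserved if Lebesgue measure is replaced by an absolutely continuous probability measure.

Second, suppose that the vertices of a graph are partitioned into cliques, and that contracting each clique to a vertex gives a planar graph. Then the graph is a string graph \cite[Theorem~2.3]{KGK}. It follows that $W^p_{H,x}\in\LS$ whenever $H$ is planar. Regarding the vertices of an independent set as cliques of size one, we also get $W^p_\infty\in\LS$.

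Third, Chatterjee and Varadhan~\cite{CV} proved that $I_p$ is lower semicontinuous on the compact space of graph limits, and that for each closed subset $\mathcal C$ of this space,
\begin{equation}\label{eq:LDP}
\limsup_{n\to\infty}\binom n2^{-1}\log\Pr\bigl(G(n,p)\in\mathcal C\bigr)\le-\inf_{\mathcal C}I_p.
\end{equation}
Here a graph is identified with its adjacency graphon. In particular, the extrema $R(p)$ and $E(\rho)$ are attained.

For a graphon $W$, let $\beta(W)$ and $\gamma(W)$ be the measures of the sets $\{W=1\}$ and $\{0<W<1\}$, and let $\Phi(W)=\gamma(W)-\la\beta(W)$. Then
\begin{equation}\label{eq:IPhi}
I_p(W)\ge\beta\log\frac1p+(1-\beta-\gamma)\log\frac1{1-p}=\bigl(1-\Phi(W)\bigr)\log\frac1{1-p},
\end{equation}
with equality if and only if $W\in\{0,p,1\}$ a.e. By the first fact, $\LS^*_p$ consists of the $\{0,p,1\}$-valued graphons in $\LS$ that attain
\[
\mu=\mu(\la)=\max_{W\in\LS}\Phi(W),
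\]
and $R(p)=(1-\mu)\log\frac1{1-p}$. Since $\Phi(W^p_{H,x})=Q_H(x)$ and $\Phi(W^p_\infty)=2/(3+\la)$, we have
\begin{equation}\label{eq:lower}
\mu\ge\frac2{3+\la}\qquad\text{and}\qquad\mu\ge Q_H(x)
\end{equation}
for every weighting $x$ of a planar graph $H$. We call $(G,x)$ an \emph{optimal pair} if $G$ is a finite planar graph, $x$ is a strictly positive weighting of $G$, and $Q_G(x)=\mu$.

\begin{lemma}\label{le:reduction}
Let $\la>0$.
\begin{enumerate}
\item Every element of $\LS^*_p$ is either $W^p_{G,x}$ for an optimal pair $(G,x)$, or $W^p_\infty$. The latter is possible only if $\la\ge2$.
\item In an optimal pair, any two vertices have total weight less than $\mu$.
\end{enumerate}
\end{lemma}

The plan of the paper is as follows. In Section~\ref{se:candidates}, we study the graphs in the table. Section~\ref{se:structure}, the main part of the argument, describes the structure of optimal pairs. We prove Theorem~\ref{th:main} in Section~\ref{se:proofmain}, Theorems \ref{th:random}--\ref{th:edit} in Section~\ref{se:random}, and Lemma~\ref{le:reduction} in Section~\ref{se:reduction}.

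\section{The extremal weighted graphs}\label{se:candidates}

In this section and the next, $\la>0$.

\begin{lemma}\label{le:concave}
Let $z$ be a weighting of $H$ with $Mz=f\one$ for some $f>0$. If the second largest adjacency eigenvalue of $H$ is at most $\la$, then $Q_H$ is concave on the set of weightings, and its maximum is $Q_H(z)=f$. If this eigenvalue is less than $\la$, then $z$ is the only maximizer.
\end{lemma}

\begin{proof}
If $\sum_v w_v=0$, then $w^{\mathsf T}Mz=0$, so $Q(z+w)=f+Q(w)$. Since $Q(z)>0$ and $M$ has only one positive eigenvalue, $Q$ is negative semidefinite on the space of such~$w$. If $M$ is nonsingular, then $Q$ is negative definite there.
\end{proof}

The next table gives vectors on $K_5-e$, $T$, and $\GH$ that $M$ maps to constant vectors. The entries are listed in order of decreasing vertex degree, with multiplicities $(3,2)$, $(4,4)$, and $(3,2,6)$. The \emph{margin} is the constant minus the largest total weight of a face.
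\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\hline
$H$ & entries & constant & margin\\
\hline
$K_5-e$ & $2+\la,\ 1+\la$ & $6+2\la-\la^2$ & $1-\la-\la^2$\\
$T$ & $3+\la,\ \la$ & $9+3\la-\la^2$ & $3-\la^2$\\
$\GH$ & $\la^2{+}6\la{+}7,\ (\la{+}2)^2,\ \la^2{+}\la{-}1$ & $18{+}17\la{+}2\la^2{-}\la^3$ & $5{+}4\la{-}\la^2{-}\la^3$\\
\hline
\end{tabular}
\end{center}
Normalizing, we obtain positive weightings $z^H$ with $Mz^H=F_H\one$. (For $\GH$ we take $\la>\la_5$.) The characteristic polynomials of the three graphs are
\begin{gather*}
t(t+1)^2(t^2-2t-6),\qquad (t^2+t-1)^3(t^2-3t-9),\\
t^2(t-1)^2(t+2)^2(t^2-3)(t^3-2t^2-17t-18),
\end{gather*}
so their second eigenvalues are $0$, $\la_5$, and $\sqrt3$. By Lemma~\ref{le:concave}, $z^H$ maximizes $Q_H$ from these values of $\la$ on, and is the only maximizer beyond them.

\begin{lemma}\label{le:certificate}
Let $(G,x)$ be an optimal pair, and suppose that $G$ contains $H$, where either $H=K_5-e$ and $\la<\la_5$, or $H=T$ and $\la<\sqrt3$, or $H=\GH$ and $\sqrt3\le\la\le2$. Then $G=H$ and $\mu=F_H$.
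\end{lemma}

\begin{proof}
Since $x$ is an interior maximum, $Mx=\mu\one$ on $G$. Extend $z=z^H$ by zero. The triangulation $H$ is an induced subgraph of $G$, and each vertex $v$ outside $H$ lies in a face of $H$. The margin is positive in the stated ranges, so $(Mz)_v<F_H$ for such~$v$. Therefore
\[
\mu=z^{\mathsf T}Mx=x^{\mathsf T}Mz\le F_H,
\]
with strict inequality if $G\ne H$. On the other hand, $\mu\ge F_H$ by~\eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{le:path}
Let $0<\la<2$ and $m=m(\la)$.
\begin{enumerate}
\item The maximum of $Q$ over all weightings of all paths is $\varphi(\la)>0$. In particular, $\varphi$ is convex.
\item The maximum of $Q$ over all weightings of all graphs $K_2\vee P_k$ is $F_P$, and $F_P>2/(3+\la)$. If a positive weighting attains it, then $k\le m$. The maximizers on $K_2\vee P_m$ attain it and form a convex set, which is a single point if $\la>\la_{m+1}$.
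\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=(m+1)\theta/2$, so that $\pi-\theta/2<\psi\le\pi$. For $i\in\mathbb Z$, put
\begin{equation}\label{eq:pathweights}
w_i=\cos(i\theta-\psi)-\cos\psi.
\end{equation}
Then $w_0=w_{m+1}=0$, the numbers $w_1,\dots,w_m$ are positive, and
\[
w_{i-1}+w_{i+1}-\la w_i=\kappa:=-(2-\la)\cos\psi>0.
\]
Since $w_{-1}=-2\sin(\psi+\theta/2)\sin(\theta/2)>0$, the case $i=0$ gives $w_1=w_m<\kappa$. Also, $\sum_{i=1}^mw_i=\sin\psi\cot(\theta/2)-(m+1)\cos\psi$. Hence, the weighting $z$ of $P_m$ proportional to $(w_1,\dots,w_m)$ satisfies $Mz=\varphi\one$ and $z_1=z_m<\varphi$.

The second eigenvalue of $P_m$ is $\la_{m+1}$, so Lemma~\ref{le:concave} applies to $P_m$ and covers all shorter paths too. Now let $z'$ be a positive maximizer on $P_k$ with $k>m$. Placing $z$ on $m$ consecutive vertices, we get $Q(z')=z^{\mathsf T}Mz'<\varphi$, as in the previous proof. Finally, deleting the vertices of weight zero from a path and joining up the pieces does not decrease~$Q$. This proves~(i).

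For (ii), suppose that the vertices of $K_2$ have weights $x_1,x_2$, and that the path has weights $Zz'$, where $z'$ is a weighting and $x_1+x_2+Z=1$. Then
\[
1-Q=(1+\la)(x_1^2+x_2^2)+\bigl(1-Q(z')\bigr)Z^2.
\]
By (i) and the Cauchy--Schwarz inequality, $Q\le F_P$, with equality exactly when $Q(z')=\varphi$ and $x_1=x_2=(1-F_P)/(1+\la)$. The remaining assertions follow from $\varphi>0$ and the preceding paragraph.
\end{proof}

When $\la=\la_k$, the weights \eqref{eq:pathweights} are $1-\cos(2\pi i/k)$. In this case
\begin{equation}\label{eq:special}
\varphi(\la_k)=\frac{2-\la_k}k\qquad\text{and}\qquad\sum_iz_i^2=\frac3{2k}.
\end{equation}

\begin{lemma}\label{le:compare}
We have $F_T>F_P$ on $(\la_5,\sqrt3\,]$. There is a $\la_*\in(\la_{20},\la_{21})$ such that $F_{\GH}-F_P$ is positive on $[\sqrt3,\la_*)$, zero at $\la_*$, and negative on $(\la_*,2)$.
\end{lemma}

\begin{proof}
If $\la_5<\la<1$, then $m=4$. Since $K_2\vee P_4$ is a proper induced subgraph of $T$, and the only maximizer on $T$ is positive, $F_P<F_T$.

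For the other ranges, we replace $F_P$ by $F_T$ or $F_{\GH}$ in the second equation of \eqref{eq:FP} and solve for $\varphi$. This gives
\[
\varphi_T=\frac{3+2\la-\la^3}{6+10\la+6\la^2},\qquad
\varphi_{\GH}=\frac{8+5\la+\la^2-\la^3-\la^4}{13+25\la+25\la^2+9\la^3},
\]
and it suffices to compare these functions with $\varphi$.

By \eqref{eq:special}, the inequality $\varphi\le(15-8\la)/42$ holds at $\la=1$ and at $\la=\sqrt3$. By convexity, it holds between these points. The difference $\varphi_T-(15-8\la)/42$ has the sign of $(6\la^3-10\la^2)+(36-18\la)$. On $[1,\sqrt3\,]$, the first term is at least $-1000/243>-4.2$ and the second exceeds $4.8$. Hence $\varphi_T>\varphi$ there.

By \eqref{eq:special} with $k=12$, the maximizer for $\la=\sqrt3$ shows that $\varphi(\la)\ge\varphi(\sqrt3)-(\la-\sqrt3)/8$. Thus the convex function $\varphi+\la/8$ is nondecreasing on $[\sqrt3,2)$. On the other hand, if $D$ is the denominator of $\varphi_{\GH}$, then
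\[
-D^2(8\varphi_{\GH}'+1)=911+2342\la+1565\la^2+52\la^3-203\la^4-50\la^5-9\la^6.
\]
This is positive for $0<\la\le2$, because the negative terms total at most $1356\la^2$ in absolute value. So $\varphi_{\GH}-\varphi$ is continuous and strictly decreasing on $[\sqrt3,2)$. Finally,
\[
\varphi_{\GH}(\la_{20})>0.0054>\varphi(\la_{20})\quad\text{and}\quad
\varphi_{\GH}(\la_{21})<0.0042<\varphi(\la_{21}).\qedhere
\]
\end{proof}

\section{The structure of optimal pairs}\label{se:structure}

Throughout this section, $(G,x)$ is an optimal pair, and $x(S)$ denotes the total weight of a set $S$. The idea is to place $G$ inside one infinite planar graph with many reflections, and to compare $x$ with its mirror images. This is a form of two-point symmetrization, a classical method that Pruss~\cite{Pruss} applied to regular trees. We combine it with a second-order condition, of the kind used by Martin and Riasanovsky~\cite{MR} for edit distance problems. The graphs $K_2\vee P_m$ also appear in the related problem of maximizing the spectral radius of a planar graph \cite{TT,LNW}.

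Since $x$ is an interior maximum,
\begin{equation}\label{eq:lagrange}
x(N(v))=\mu+\la x_v\qquad\text{for all }v\in V(G).
\end{equation}
By Lemma~\ref{le:reduction}(ii), $G$ has minimum degree at least three. Adding an edge increases $Q$, so $G$ is a triangulation. A triangulation is \emph{stacked} if it can be obtained from $K_4$ by repeatedly stacking faces.

\begin{lemma}\label{le:stacked}
The triangulation $G$ is stacked.
\end{lemma}

\begin{proof}
Split $G$ repeatedly along separating triangles. If all of the resulting pieces are copies of $K_4$, then $G$ is stacked. Otherwise, some piece $G_0\ne K_4$ is an induced triangulation with no separating triangle. Let $v$ be a lightest vertex of $G_0$, let $w$ be its lightest neighbor in $G_0$, and let $svw$ and $tvw$ be the faces of $G_0$ at the edge $vw$. Then $s$ and $t$ are non-adjacent, and $x_s,x_t\ge x_w\ge x_v$.

Replace the edge $vw$ by $st$. Move the part of $G$ inside $svw$ to the new face $stw$, with $t$ taking the place of $v$. Move the part inside $tvw$ to the new face $tvs$, with $s$ taking the place of $w$. The resulting graph is planar and $Q(x)$ has not decreased, so we have another optimal pair. But the neighborhood of $v$ has become strictly smaller, so \eqref{eq:lagrange} cannot hold for both pairs.
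\end{proof}

Let $U$ be the infinite graph obtained from $K_4$ by stacking all faces, then all of the new faces, and so on. We call the copies of $K_4$ in $U$ \emph{tetrahedra}. Each triangle of $U$ lies in two tetrahedra, and its removal leaves two components, its \emph{sides}. Each side has one vertex, its \emph{apex}, that is adjacent to the whole triangle. The same construction produces $U$ from any of its tetrahedra, so every bijection between two tetrahedra extends to a unique automorphism of $U$.

The common neighbors of an edge $uv$ induce a two-way infinite path $(s_i)_{i\in\mathbb Z}$, the \emph{spine} of $uv$. The $i$th \emph{$u$-pocket} of $uv$ is the side of $us_is_{i+1}$ that does not contain $v$, and the $v$-pockets are defined in the same way. Every vertex other than $u$ and $v$ lies on the spine or in exactly one pocket.

We use two kinds of involutive automorphisms $\sigma$, each of which exchanges two \emph{halves} and fixes all other vertices. The \emph{reflection in a triangle} fixes the triangle pointwise, and its halves are the two sides. The \emph{reflection in an edge} $uv$ exchanges $u$ and $v$ and fixes the spine pointwise. One of its halves consists of $u$ and the $u$-pockets, the other of $v$ and the $v$-pockets. In the first case no edge joins the halves, and in the second case only $uv$ does.

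By Lemma~\ref{le:stacked}, we may regard $G$ as an induced subgraph of $U$, and we extend $x$ by zero. Note that $G$ can be built by stacking from any one of its tetrahedra. Hence, if $G$ meets a side of one of its triangles, or a pocket of one of its edges, then the intersection is connected and $G$ contains the apex and the bounding triangle.

All finite subgraphs of $U$ are planar, so $x$ maximizes $Q$ among the finitely supported probability vectors on $U$. The first- and second-order conditions are
\begin{gather}
(Mx)_v\le\mu\quad\text{for all $v\in V(U)$, with equality if $v\in V(G)$},\label{eq:first}\\
Q(z)\le0\quad\text{if $z$ is supported on $V(G)$ and }\textstyle\sum_vz_v=0.\label{eq:second}
\end{gather}

\begin{lemma}\label{le:reflect}
Let $\sigma$ be the reflection in an edge or a triangle of $G$, and let $S$ be one of its halves. Suppose that $x_{v_0}\ge x_{\sigma v_0}$ for some $v_0\in S\cap V(G)$. Then $x_v\ge x_{\sigma v}$ for all $v\in S$. If $x_{v_0}=x_{\sigma v_0}$, then $x=x\circ\sigma$.
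\end{lemma}

\begin{proof}
For $v\in S$, let $\delta_v=x_v-x_{\sigma v}$. Let $D$ be the set of $v\in S$ such that $v$ or $\sigma v$ lies in $G$. By the observation above, $D$ is connected: each of its vertices is joined within $D$ to the apex of $S$ (for a triangle) or to the endpoint in $S$ (for an edge).

Define $x'$ by exchanging $x_v$ and $x_{\sigma v}$ whenever $\delta_v<0$. This leaves unchanged the sum of squares, the contribution of the edges at fixed vertices, and the contribution of the edge between the halves, if any. Thus
\[
Q(x')-Q(x)=\sum_{vw\in E(U[S])}\bigl(|\delta_v\delta_w|-\delta_v\delta_w\bigr).
\]
It follows that $\delta_v\delta_w\ge0$ for every edge $vw$ in $S$, and that $x'$ is also a maximizer. If $v\in D$ and $\delta_v=0$, then both $v$ and $\sigma v$ are in the support of $x'$. By \eqref{eq:first} for $x'$,
\[
0=(Mx')_v-(Mx')_{\sigma v}=\sum_{w\in S\cap N(v)}|\delta_w|.
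\]
Since $D$ is connected, $\delta$ is positive throughout $D$, negative throughout $D$, or zero throughout $D$.
\end{proof}

We say that one pocket \emph{dominates} another if some reflection maps the second onto the first, apex to apex, and takes each of its vertices to one of at least the same weight.

\begin{lemma}\label{le:spine}
Let $uv\in E(G)$ with $x_u\ge x_v$. Index its spine so that $s_0$ has the largest weight and $x_{s_1}\ge x_{s_{-1}}$.
\begin{enumerate}
\item The weights of $s_0,s_1,s_{-1},s_2,s_{-2},\dots$ are nonincreasing.
\item Each of the $u$-pockets with indices $0,-1,1,-2,2,\dots$ dominates the next, and each $u$-pocket dominates the $v$-pocket with the same index.
\item If $r,s,t$ are consecutive on the spine and $x_r\ge x_s>0$, then $x_s\ge x_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $s_0$ and $s_1$ lie in $G$. The reflection in the edge $s_0s_1$ maps $s_i$ to $s_{1-i}$ and pocket $i$ to pocket $-i$. The reflection in the triangle $uvs_0$ maps $s_i$ to $s_{-i}$ and pocket $i$ to pocket $-1-i$. Applying Lemma~\ref{le:reflect} to these and to the reflection in $uv$, we obtain (i) and~(ii).

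If (iii) fails, then $t$ precedes $s$ in the list in (i), so $r$ comes two places after $s$. Hence, three consecutive terms of the list have the same positive weight. By Lemma~\ref{le:reflect}, $x$ is then invariant under the first two reflections. This makes the weights on the spine periodic, which is impossible since $G$ is finite.
\end{proof}

For the rest of the section, let $a$ be a heaviest vertex of $G$ and let $b$ be its heaviest neighbor. Let $(y_i)$ be the spine of $ab$, indexed as in Lemma~\ref{le:spine}, and put $c=y_0$. Thus $x_a\ge x_b\ge x_c$. Let $a_i$ and $b_i$ be the apexes of the $i$th $a$-pocket and $b$-pocket of $ab$. By Lemma~\ref{le:reduction}(ii),
\[
\nu:=\mu-x_a-x_b>0.
\]
We will use the following identities. If $\sigma$ is the reflection in an edge $uv$ and $z$ is supported on the half containing $u$, then
\begin{equation}\label{eq:anti}
Q(z-z\circ\sigma)=2\bigl(Q(z)-z_u^2\bigr),\qquad
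Q\Bigl(\frac{x+x\circ\sigma}2\Bigr)=\mu-\frac{Q(x-x\circ\sigma)}4.
\end{equation}

\begin{lemma}\label{le:symmetric}
Let $\la\le2$, let $\sigma$ be the reflection in $ab$, and let $\bar G$ be the subgraph of $U$ induced by the support of $\bar x=(x+x\circ\sigma)/2$. Then $(\bar G,\bar x)$ is an optimal pair, and one of the following holds.
\begin{enumerate}
\item $G=K_2\vee P_k$ for some $k$.
\item $\bar G$ contains $\GH$.
\item $\bar G$ consists of $a$, $b$, $a_0$, $b_0$, and the first $k$ of the vertices $y_0,y_1,y_{-1},y_2,\dots$, where $k\ge4$.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)}, $\bar G$ contains $T$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of $G$ in the $a$-pockets of $ab$. We will also use the spine $(t_i)$ of $ac$, indexed so that
\[
(t_{-2},t_{-1},t_0,t_1,t_2)=(a_{-1},y_{-1},b,y_1,a_0).
\]
This indexing is as in Lemma~\ref{le:spine}. Let $g$ be the apex of the $a$-pocket of $ac$ with index~$1$, so that $g$ is adjacent to $a$, $y_1$, and $a_0$. Lemma~\ref{le:reflect}, applied to the edge $bc$, gives
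\begin{equation}\label{eq:dom}
x_{a_0}\le x_{y_2},\qquad x_{a_{-1}}\le x_{y_{-2}},\qquad x_{t_3}\le x_{y_3},\qquad x_g\le x_{a_1}.
\end{equation}
Applied to the edge $y_0y_1$, it gives $x_g\le x_{t_3}$.

\Claim{If $a_1\notin G$, then $X\subseteq\{t_i:|i|\ge2\}$. If $a_{-1}\notin G$, then $X\subseteq\{a_0\}$.}\label{cl1}
Suppose that $a_1\notin G$. By Lemma~\ref{le:spine}(ii), $X$ lies in the $a$-pockets of $ab$ with indices $0$ and $-1$. These consist of the vertices $t_i$ with $|i|\ge2$ and the pockets of $ac$ with indices other than $0$ and $-1$. By \eqref{eq:dom}, $g\notin G$, so Lemma~\ref{le:spine}(ii) shows that $G$ misses all of these pockets of $ac$. If $a_{-1}=t_{-2}\notin G$, then also $a_1\notin G$, and Lemma~\ref{le:spine}(i) leaves only $t_2=a_0$.

\Claim{If $a_1\in G$, then $X=\{a_{-1},a_0,a_1\}$ and $\la\ge7/5$.}\label{cl2}
In this case $a_0,a_{-1}\in G$. We apply \eqref{eq:second} to three vectors with sum zero. The vector that is $2$ on $y_1,y_2,a_1$ and $-3$ on $y_{-1},a_{-1}$ has $Q=42-30\la$. Hence $\la\ge7/5$.

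If $a_{-2}\in G$, take the vector that is $6$ on $y_1,y_2,a_1$, is $3$ on $a_0$, and is $-7$ on $y_{-1},y_{-2},a_{-2}$. It has $Q=546-264\la>0$, a contradiction.

If $t_3\in G$, then $y_{-2},y_3\in G$ by \eqref{eq:dom}, and we take the vector
\[
\begin{array}{ccccccccccc}
y_{-2}&y_{-1}&y_0&y_1&y_2&y_3&b&a_{-1}&a_0&a_1&t_3\\
\hline
1&4&5&-3&-7&-5&-2&5&3&-5&4
\end{array}
\]
Among these vertices, the $y_i$ form a path, $b$ is adjacent to every $y_i$, each $a_i$ is adjacent to $y_i$ and $y_{i+1}$, and $t_3$ is adjacent to $y_0$ and $a_0$. This gives $Q=416-204\la>0$, again a contradiction.

Thus $t_3\notin G$. Then $g\notin G$, and so $G$ also misses the $c$-pocket of $ac$ with index~$1$. This means that $a_0$ is the only vertex of $G$ in the $a$-pocket of $ab$ with index $0$. Since $a_{-2}\notin G$, the claim follows from Lemma~\ref{le:spine}(ii).

\Claim{The pair $(\bar G,\bar x)$ is optimal.}
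Let $z$ be the restriction of $x-x\circ\sigma$ to the half containing $a$. By Lemma~\ref{le:reflect}, $z$ is nonnegative and supported on $\{a\}\cup X$. By \eqref{eq:anti}, it suffices to show that $Q(z)\le z_a^2$.

If $a_1\in G$, then by Claim~\ref{cl2},
\[
Q(z)-z_a^2=\sum_{v\in X}(2z_az_v-\la z_v^2)-(1+\la)z_a^2\le\Bigl(\frac3\la-1-\la\Bigr)z_a^2\le0.
\]
If $a_1\notin G$, define $z'$ by moving the value $z_a$ from $a$ to $c$. By Claim~\ref{cl1}, $c$ is adjacent to all of $X$, so $Q(z)\le Q(z')$. Let $\tau$ be the reflection in $bc$. The set $\{c\}\cup X$ lies in one half of $\tau$, and its image lies in $G$ by Lemma~\ref{le:reflect}. Thus \eqref{eq:second} applies to $z'-z'\circ\tau$, and \eqref{eq:anti} gives $Q(z')\le z_a^2$. This proves the claim.

\smallskip
If $a_0\notin G$, then $G$ misses all pockets of $ab$, and (i) holds. If $a_0\in G$, then $y_2,y_{-1}\in G$ by \eqref{eq:dom} and Lemma~\ref{le:spine}(i). So $\bar G$ contains the copy of $T$ on $a,b,y_0,y_1,y_{-1},y_2,a_0,b_0$. If $a_{-1}\in G$, then $\bar G$ also contains $y_{-2},a_{-1},b_{-1}$, which extend this to a copy of $\GH$. Otherwise, (iii) holds by Claim~\ref{cl1}.
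\end{proof}

\begin{lemma}\label{le:tails}
If $\sqrt3\le\la\le2$ and case \textup{(iii)} of Lemma~\ref{le:symmetric} holds, then $\la=\sqrt3$ and $\bar G=T$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:anti} to the pair $(\bar G,\bar x)$. If $k\ge10$, consider the vector that is $2$ on $a_0,b_0$ and equals
\[
(-1,-2,-2,0,3,3,0,-2,-2,-1)
\]
on $y_{-4},\dots,y_5$. It has sum zero and $Q=90-44\la>0$. Hence $k\le9$.

Let $\tau$ be the reflection in $y_0y_1$, which fixes $a,b,a_0,b_0$. Then $\bar x-\bar x\circ\tau=z-z\circ\tau$ for some $z$ supported on $y_{-4},\dots,y_0$. The largest eigenvalue of $P_5$ is $\sqrt3\le\la$, and its eigenvector has no zero entry. So $Q(z)-z_{y_0}^2<0$ unless $z=0$. By \eqref{eq:anti} and maximality, $z=0$. In particular, $k\in\{4,6,8\}$.

If $k=4$, then $\bar G=T$ and $\bar x=z^T$. By \eqref{eq:first}, the margin $3-\la^2$ is nonnegative, so $\la=\sqrt3$.

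It remains to exclude $k=6$ and $k=8$. Let $h$ be the common weight of $a$ and $b$ under $\bar x$, let $w$ be that of $a_0$ and $b_0$, and let $u_j$ be that of $y_{-j}$ and $y_{j+1}$. Since $\mu=2h+\nu$, the equations \eqref{eq:lagrange} are
\begin{align}
2(u_0+u_1+u_2+u_3)+w&=(1+\la)h+\nu,\label{eq:e1}\\
2u_0-\la w&=h+\nu,\label{eq:e2}\\
(1-\la)u_0+u_1+2w&=\nu,\label{eq:e3}\\
u_{j-1}+u_{j+1}-\la u_j&=\nu\qquad(1\le j<k/2).\label{eq:e4}
\end{align}

Suppose that $k=6$, so $u_2>0=u_3$, and let $d=h-u_0$. By \eqref{eq:e1} and \eqref{eq:e3}, $(1+\la)d=u_1-w+2u_2$. By \eqref{eq:e2} and \eqref{eq:e4}, $\la(u_1-w)=d+u_2$. Hence $(\la^2+\la-1)d=(1+2\la)u_2$. But \eqref{eq:first} at $a_1$ gives $d\ge u_1-\nu=\la u_2$. Together these imply $\la^3+\la^2-3\la-1\le0$, which is false for $\la\ge\sqrt3$.

Suppose that $k=8$, and let $s=u_3$. By \eqref{eq:first} at $y_5$, we have $0<s\le\nu$. Equations \eqref{eq:e4} and \eqref{eq:e3} give
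\begin{gather*}
u_2=\la s+\nu,\qquad u_1=(\la^2-1)s+(\la+1)\nu,\qquad u_0=(\la^3-2\la)s+(\la^2+\la)\nu,\\
2w=(\la^4-\la^3-3\la^2+2\la+1)s+(\la^3-2\la)\nu.
\end{gather*}
Eliminating $h$ from \eqref{eq:e1} and \eqref{eq:e2} and substituting, we find that
\begin{align*}
0&=4\la u_0-4(u_1+u_2+u_3)-2(\la^2+\la+1)w-2\la\nu\\
&=(2-\la)(\la^4+3\la^3+\la^2-4\la-4)(\nu-s)\\
&\qquad+\bigl((\la^2-3)(4-\la^2)(\la^2+\la+1)+3+\la-\la^2\bigr)s.
\end{align*}
For $\sqrt3\le\la\le2$, the first term of the last expression is nonnegative and the second is positive, which is a contradiction.
\end{proof}

The last lemma of this section will allow us to pass from $\la=2$ to larger $\la$.

\begin{lemma}\label{le:squares}
If $\la\ge2$, then $\sum_vx_v^2>\mu^2/2$.
\end{lemma}

\begin{proof}
Build $G$ by stacking, starting from the triangle $abc$. The \emph{parents} of a vertex outside $abc$ are the corners of the face in which it is inserted. We call the vertex a \emph{child} of its most recently inserted parent, regarding $y_1$ and $y_{-1}$ as children of~$c$. This defines a tree on $V(G)\setminus\{a,b\}$, rooted at $c$, in which every vertex has at most three children.

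No vertex is heavier than any of its parents. Indeed, this holds for $y_{\pm1}$. If $v$ is a child of $u\ne c$, we may write the parents of $u$ as $r,s,t$ and those of $v$ as $r,s,u$. Then $t,u,v$ are consecutive on the spine of $rs$, and the statement follows by induction from Lemma~\ref{le:spine}(iii). In particular, $a$ and $b$ are the two heaviest vertices.

Every vertex $v$ that has a child satisfies $x_v>\nu$. To see this, take a childless descendant $\ell$ of $v$, and say that $\ell$ is a child of $u$. The only neighbors of $\ell$ are its parents, so \eqref{eq:lagrange} gives $\mu<x_a+x_b+x_u\le x_a+x_b+x_v$.

Consequently, $x_v^2\ge\frac23\nu x_v+\frac13\nu^2$ whenever $v$ has a child. For every childless $v$ we have $x_v^2\ge\frac23\nu x_v-\frac19\nu^2$, and there are at most three times as many vertices of this kind. Summing over the tree,
\[
\sum_{v\ne a,b}x_v^2\ge\tfrac23\nu Z,\qquad\text{where }Z=1-x_a-x_b.
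\]
By \eqref{eq:lagrange} at $a$, we have $Z\ge\mu+\la x_a-x_b\ge\mu+x_a\ge(3\mu-\nu)/2$. Therefore
\[
\sum_vx_v^2\ge\frac{(\mu-\nu)^2}2+\frac{\nu(3\mu-\nu)}3=\frac{\mu^2}2+\frac{\nu^2}6.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proofmain}

By Section~\ref{se:tools}, our task is to show that $\mu=F(\la)$ and to find the maximizers of~$\Phi$. The statement about uniqueness of the weighting is clear for $K_4$, and was proved for the other graphs in Section~\ref{se:candidates}.

\begin{proof}[Proof of Theorem~\ref{th:main}.]
The case $\la=0$ is Theorem~\ref{th:JU}. Suppose that $\la<0$, and let $W\in\LS$. Changing $W$ to $1/2$ on $\{0<W<1\}$ gives an element of $\LS$ with entropy $\gamma(W)$, so $\gamma(W)\le3/4$. Hence $\Phi(W)\le\gamma-\la(1-\gamma)\le(3-\la)/4$. Equality holds exactly when $\gamma=3/4$ and $W>0$ a.e. By Theorem~\ref{th:JU}, the only such $\{0,p,1\}$-valued graphon comes from $K_4$ with the uniform weighting.

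Now let $0<\la<2$. By Lemma~\ref{le:reduction}, optimal pairs exist and account for all of $\LS^*_p$. It suffices to show that in each optimal pair $(G,x)$, the graph $G$ is an induced subgraph of a graph $H$ listed for $\la$ in the table.

If $\la<\la_5$, then $G\ne K_4$, because the only maximizer on $K_5-e$ is positive. Being stacked, $G$ therefore contains $K_5-e$, and $G=K_5-e$ by Lemma~\ref{le:certificate}.

If $\la_5\le\la<\sqrt3$, we apply Lemma~\ref{le:symmetric}. In cases (ii) and (iii), Lemma~\ref{le:certificate} gives $G\subseteq\bar G=T$. In case (i), Lemma~\ref{le:path} and \eqref{eq:lower} give $\mu=F_P$ and $k\le m(\la)$. By Lemma~\ref{le:compare}, this forces $\la=\la_5$, and then $G\subseteq K_2\vee P_4\subseteq T$.

If $\sqrt3\le\la<2$, then in case (i) we again have $\mu=F_P$ and $G\subseteq K_2\vee P_{m(\la)}$. In cases (ii) and (iii), Lemmas \ref{le:certificate} and~\ref{le:tails} give $G\subseteq\bar G\subseteq\GH$, and so $\mu=F_{\GH}$. Since $\mu\ge\max(F_P,F_{\GH})$, Lemma~\ref{le:compare} determines which alternative occurs.

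Next, let $\la=2$. We claim that there is no optimal pair. In case (i) of Lemma~\ref{le:symmetric}, equation \eqref{eq:lagrange} at $c$ gives $\nu=x_{y_1}+x_{y_{-1}}-2x_c\le0$, which is false. In case (ii), Lemma~\ref{le:certificate} gives $\mu=F_{\GH}(2)=52/131<2/5$, contrary to \eqref{eq:lower}. Case (iii) is excluded by Lemma~\ref{le:tails}. Thus $\LS^*_p=\{W^p_\infty\}$ by Lemma~\ref{le:reduction}, and $\mu(2)=2/5$.

Finally, suppose that there is an optimal pair for some $\la'>2$. The function $\mu(\la)$ is convex, being a maximum of affine functions, so
\[
f(\la)=\frac1{\mu(\la)}-\frac\la2
\]
is continuous. We have $f\le3/2$ by \eqref{eq:lower}, and $f(2)=3/2$. Choose $\la''\in(2,\la']$ that minimizes $f$ on $[2,\la']$, taking $\la''=\la'$ if $f$ is constant there. There is an optimal pair $(G,x)$ for $\la''$: in the constant case by assumption, and otherwise because $f(\la'')<3/2$ means that $W^p_\infty$ is not a maximizer. For small $\varepsilon>0$, the same pair shows that $\mu(\la''-\varepsilon)\ge\mu(\la'')+\varepsilon\sum_vx_v^2$. Hence, by Lemma~\ref{le:squares},
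\[
f(\la''-\varepsilon)\le f(\la'')-\varepsilon\Bigl(\frac{\sum_vx_v^2}{\mu(\la'')^2}-\frac12\Bigr)+O(\varepsilon^2)<f(\la''),
\]
a contradiction. So there is no optimal pair for $\la>2$, and Lemma~\ref{le:reduction} completes the proof.
\end{proof}

\section{Random string graphs}\label{se:random}

\begin{proof}[Proof of Theorem~\ref{th:random}.]
Take $W\in\LS^*_p$. Divide $[n]$ into classes whose sizes are proportional, up to rounding, to those of the parts of $W$. Consider the graphs that have all edges where $W=1$ and no edges where $W=0$. By the second fact in Section~\ref{se:tools}, they are all string graphs. By \eqref{eq:IPhi}, $G(n,p)$ is one of them with probability $2^{-(R(p)+o(1))\binom n2}$. This proves the lower bound.

Fix $\varepsilon\ge0$. For $\eta\ge0$, let $\mathcal C_\eta$ be the closed set of graph limits at distance at most $\eta$ from $\LS$ and at least $\varepsilon$ from $\LS^*_p$. By compactness, for each $\eta>0$ all sufficiently large string graphs are within distance $\eta$ of $\LS$. By compactness and lower semicontinuity, $\inf_{\mathcal C_\eta}I_p\to\inf_{\mathcal C_0}I_p$ as $\eta\to0$. This limit equals $R(p)$ if $\varepsilon=0$ and exceeds $R(p)$ if $\varepsilon>0$. Both the upper bound and the convergence now follow from~\eqref{eq:LDP}.
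\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:density}.]
If $W$ has edge density $\rho$, then
\begin{equation}\label{eq:legendre}
\Ent(W)=\rho\log\frac1p+(1-\rho)\log\frac1{1-p}-I_p(W).
\end{equation}
Let $D(p)$ be the set of edge densities of the elements of $\LS^*_p$. By \eqref{eq:legendre}, the first two assertions hold as soon as $\rho\in D(p)$ for some $p$.

For $p\ne p_*$, the set $D(p)$ is an interval, possibly a single point, since the maximizing weightings form a convex set. By \eqref{eq:legendre}, the continuity of $R$, and the lower semicontinuity of $I_p$, the map $p\mapsto D(p)$ has a closed graph. Hence, the unions of the sets $D(p)$ over $(0,p_*)$ and over $(p_*,1)$ are intervals. The explicit weightings show that the closure of the first contains $0$ and $\rho_-$, while the closure of the second contains $\rho_+$ and $1$. As $D(p_*)=\{\rho_-,\rho_+\}$, a suitable $p$ exists.

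Fix this $p$ and a graphon $W\in\LS^*_p$ of edge density $\rho$. Each labeled graph with $e_n$ edges has probability $p^{e_n}(1-p)^{\binom n2-e_n}$ in $G(n,p)$, so Theorem~\ref{th:random} gives the upper bound on the number of string graphs. For the lower bound, use the partition from the previous proof. It leaves $N=(\gamma(W)+o(1))\binom n2$ pairs unrestricted, of which $(p+o(1))N$ must be edges. These can be chosen in $2^{(\Ent(W)+o(1))\binom n2}$ ways. Since $n!=2^{o(n^2)}$, labels do not affect the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:edit}.]
Let $\ed(q)$ be the limit of the expected edit distance from $G(n,q)$ to $\SG$, divided by $\binom n2$. By results of Alon and Stav~\cite{AS} and Balogh and Martin~\cite{BM}, the maximum edit distance of a graph of order $n$ from $\SG$ is $(\max_q\ed(q)+o(1))\binom n2$. Thomason~\cite{Tho} (see also~\cite{MR}) showed that
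\[
R(p)=-\log\bigl(p(1-p)\bigr)\cdot\ed\Bigl(\frac{\log(1-p)}{\log(p(1-p))}\Bigr).
\]
Both results hold for every nontrivial hereditary class. Theorem~\ref{th:main} therefore gives the whole edit distance function:
\[
\ed\Bigl(\frac1{2+\la}\Bigr)=\frac{1-F(\la)}{2+\la}\qquad(\la>-1).
\]
For $\la\le0$ this is at most $1/8$. For $\la>0$ we have $F\ge F_T$, with equality at $\la=\sqrt3$. The function
\[
\frac{1-F_T(\la)}{2+\la}=\frac{\la^2+5\la+3}{4(3+2\la)(2+\la)}
\]
has a derivative with the sign of $3-\la^2$, and its value at $\sqrt3$ is $(11-6\sqrt3)/4>1/8$. So this is the maximum of $\ed$, and it is attained at $q=2-\sqrt3$.
\end{proof}

\begin{remark}\label{re:open}
Three questions are not answered here. First, we do not determine $E(\rho)$ for $\rho_-<\rho<\rho_+$, the edge densities that the conditioned random graph skips at $p_*$. Equation \eqref{eq:legendre} with $p=p_*$ shows only that $E$ lies strictly below its chord on this interval, so that $E$ is not concave. Second, at a critical $p$, Theorem~\ref{th:random} does not say which element of $\LS^*_p$ is selected. Third, our structural results are at the level of graph limits. We do not prove that $G_n$ has an exact partition into cliques, as is shown in~\cite{PRY} for $p=1/2$.
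\end{remark}

\section{Proof of Lemma~\ref{le:reduction}}\label{se:reduction}

The first step below is an analogue for graphons of the description of core types by Marchant and Thomason~\cite{MT}. We need a version that applies to every maximizer. The second step adapts the argument of Pach and T\'oth~\cite{PT} for showing that a graph is not a string graph.

\begin{proof}[Proof of Lemma~\ref{le:reduction}.]
\setcounter{claimno}{0}
Let $W\in\LS^*_p$, so that $W$ takes values in $\{0,p,1\}$ and $\Phi(W)=\mu$.

\Claim{Up to null sets, $[0,1]$ has a finite or countable partition into sets $J_i$ of positive measure such that $W$ is constant on each $J_i\times J_j$. The constant is $0$ or $1$ if $i=j$, and is $0$ or $p$ if $i\ne j$.}
Let $K$ be the kernel that equals $0$, $1$, or $-\la$ where $W$ equals $0$, $p$, or $1$, respectively. Then $\Phi(W)=\iint K$. If $f$ is bounded with $\int f=0$ and $|\varepsilon|$ is small, then reweighting $[0,1]$ by $1+\varepsilon f$ gives another element of $\LS$. By maximality,
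\begin{equation}\label{eq:rows}
\int K(s,t)\,dt=\mu\quad\text{for a.e.\ }s,
\end{equation}
and $\iint K(s,t)f(s)f(t)\le0$ for all such $f$. Splitting an arbitrary function into a constant and a function of mean zero, we see that the kernel $C=\mu-K$ is positive semidefinite.

The compression of the operator $C$ to the step functions on any dyadic partition has trace at most $\sup C$. Hence, $C$ has finite trace. Its eigenfunction expansion then gives a measurable map $\xi:[0,1]\to\ell^2$ with $C(s,t)=\langle\xi(s),\xi(t)\rangle$ a.e. Let $\Sigma$ be the support of the distribution of $\xi$. By continuity,
\[
\langle u,v\rangle\in\{\mu-1,\mu,\mu+\la\}\qquad\text{for all }u,v\in\Sigma,
\]
including $u=v$. Only finitely many distances occur in $\Sigma$, so $\Sigma$ is discrete and countable, and each of its points is an atom. Let the sets $J_i$ be the preimages of these points.

For distinct $u,v\in\Sigma$, we have $2\langle u,v\rangle<\|u\|^2+\|v\|^2\le2(\mu+\la)$. Hence $W\ne1$ between distinct parts. If $W=p$ on some $J_i\times J_i$, then every graph has positive induced density in $W$, which is impossible. This proves the claim.

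\smallskip
Let $x_i$ be the measure of $J_i$. Let $G$ be the graph on the index set in which $ij$ is an edge when $W=p$ on $J_i\times J_j$. Call $i$ \emph{black} if $W=1$ on $J_i\times J_i$, and \emph{white} otherwise. By \eqref{eq:rows}, $x(N(i))=\mu+\la x_i$ if $i$ is black, and $x(N(i))=\mu$ if $i$ is white.

\Claim{Every finite set of black vertices induces a planar graph. Every white vertex has at most two neighbors, and they are black.}\label{cl:planar}
If two white vertices were adjacent, then every bipartite graph would have positive induced density in $W$. But the graph obtained by subdividing each edge of $K_5$ once is not a string graph~\cite{PT}.

Now replace every white vertex by three pairwise non-adjacent copies, and let $H$ be a finite subgraph of the resulting graph. It suffices to show that $H$ is planar, since a white vertex with three neighbors would produce $K_{3,3}$. Define a graph $H'$ as follows. It has the vertices of $H$, and a vertex $(u,v)$ for each black $u$ and each $v\in N_H(u)$. For each black $u$, the vertex $u$ and the vertices $(u,v)$ form a clique. In addition, $(u,v)$ is adjacent to $(v,u)$ if $v$ is black, and to $v$ if $v$ is white. There are no other edges.

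Placing each clique and each white copy in the corresponding part $J_i$ shows that $H'$ has positive induced density in $W$. So $H'$ has a string representation. Place each vertex of $H$ on its string, and draw each edge $uv$ within the union of the strings $u$, $v$, $(u,v)$, and $(v,u)$, omitting any that are undefined. Edges without a common endpoint are drawn as disjoint compact curves, and this remains so after a small perturbation to general position. By the Hanani--Tutte theorem~\cite{Tutte}, a graph with such a drawing is planar.

\smallskip
Let $x_1\ge x_2$ be the two largest weights of black vertices, with a missing weight taken to be $0$.

\Claim{If $G$ is infinite or has a white vertex, then $x_1+x_2\ge\mu$.}\label{cl:heavy}
If $i$ is white, then $\mu=x(N(i))\le x_1+x_2$ by Claim~\ref{cl:planar}. Suppose that $G$ is infinite and all of its vertices are black. Given $\varepsilon>0$, choose a finite set $S$ with $x(S)>1-\varepsilon$. Since $G$ contains no $K_{3,3}$, all but finitely many vertices $i$ have at most two neighbors in $S$. For these, $\mu\le x(N(i))\le x_1+x_2+\varepsilon$.

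\Claim{If $x_1+x_2\ge\mu$, then $\la\ge2$ and $W=W^p_\infty$.}\label{cl:infty}
We have $x_1\ge\mu/2>0$, and so
\[
\mu=x(N(1))-\la x_1\le1-(1+\la)x_1\le1-(1+\la)\mu/2.
\]
Thus $\mu\le2/(3+\la)$, and by \eqref{eq:lower} equality holds throughout. By Lemma~\ref{le:path}(ii), $\la\ge2$. Moreover, $x_1=x_2=\mu/2=1/(3+\la)$, and each of the vertices $1$ and $2$ is adjacent to all other vertices.

Suppose that there are further black vertices, and let $B$ be the graph that they induce. By Claim~\ref{cl:planar}, they have no white neighbors, and $B$ has maximum degree at most two and contains no cycle. Each $i\in B$ satisfies $x(N_B(i))=\la x_i\ge2x_i$. Hence, a heaviest vertex of $B$ has two neighbors in $B$ of the same weight. Repeating this gives an infinite path of vertices of equal positive weight, which is absurd. So all vertices other than $1$ and $2$ are white, and $W=W^p_\infty$.

\smallskip
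By Claims \ref{cl:planar}--\ref{cl:infty}, either $\la\ge2$ and $W=W^p_\infty$, or $G$ is a finite planar graph with only black vertices. In the latter case, $(G,x)$ is an optimal pair and $W=W^p_{G,x}$. This proves~(i).

For (ii), let $(G,x)$ be any optimal pair, and regard all of its vertices as black. If $x_1+x_2\ge\mu$, then the proof of Claim~\ref{cl:infty} shows that $G$ has only two vertices, of total weight $2/(3+\la)<1$. This is impossible.
\end{proof}

\end{document}
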